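\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amssymb,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\D{\mathcal{D}}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\K{\mathcal{K}}
\newcommand\LL{\mathcal{L}}
\newcommand\NN{\mathcal{N}}
\newcommand\Sy{\mathcal{S}}
\newcommand\XX{\mathcal{X}}
\newcommand\Y{\mathcal{Y}}
\newcommand\Z{\mathcal{Z}}
\newcommand\bM{\mathbf{M}}
\newcommand\bW{\mathbf{W}}
\newcommand\bX{\mathbf{X}}
\newcommand\bY{\mathbf{Y}}
\newcommand\bv{\mathbf{v}}
\newcommand\eps{\epsilon}
\newcommand\ph{\varphi}
\newcommand\vt{\vartheta}
\newcommand\pa{\partial}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
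\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Multi-bubbles for critical gKdV]{Classification and blow up rates of multi-bubble solutions for the critical gKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the equation $\pa_tu+\pa_x(\pa_{xx}u+u^5)=0$, Combet and Martel constructed solutions which are,
up to $t^{1/22}$ in $H^1$, the sum of $K$ bubbles with arbitrary signs and scales $\lambda_k\sim\ell_kt$,
where $\ell_1>\cdots>\ell_K>0$. We show that the optimal error is $t$, and we classify these solutions
assuming only convergence in $L^2$. Apart from explicit exceptional values of the $\ell_k$, they form a family
with an explicit number of parameters, which depends on the signs and on the ratios $\ell_k/\ell_j$.
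We also construct $K$-bubble solutions with blow up rate $t^{-\nu}$ for every $\nu>\frac12$,
and we give existence and nonexistence results when two of the $\ell_k$ coincide.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

This paper is about blow up for the mass critical generalized Korteweg--de Vries equation
\be\label{kdv}
\mathrm{(gKdV)}\qquad \E(u):=\pa_tu+\pa_x(\pa_{xx}u+u^5)=0,\qquad x\in\R.
\ee
Solutions are always those of the $H^1$ Cauchy theory of~\cite{KPV}. Their $L^2$ norm and their energy
$E(u)=\frac12\int u_x^2-\frac16\int u^6$ are constant. We write $Q(x)=3^{1/4}\cosh^{-1/2}(2x)$
for the ground state, which solves $Q''+Q^5=Q$. Blow up takes place as $t\downarrow0$,
and solutions which agree for small $t>0$ are identified.

Let $K\geq2$, $\nu>\frac12$, $\ell_1\geq\cdots\geq\ell_K>0$ and $\eps_1,\ldots,\eps_K\in\{\pm1\}$. We consider bubbles
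\[
Q_k(t,x)=\frac{\eps_k}{\lambda_k^{1/2}(t)}\,Q\left(\frac{x-x_k(t)}{\lambda_k(t)}\right)
\]
whose parameters are continuous and satisfy, as $t\downarrow0$,
\be\label{param}
\lambda_k\sim\ell_kt^\nu,\qquad x_k\sim-\frac{t^{1-2\nu}}{(2\nu-1)\ell_k^2},\qquad
\frac{x_k-x_{k+1}}{t^\nu|\log t|}\to+\infty.
\ee
The last condition is automatic when $\ell_k>\ell_{k+1}$. A \emph{pure multi-bubble} is a solution
$u\in\C((0,T_0],H^1)$ of~\eqref{kdv} such that, for some parameters satisfying~\eqref{param} with $\nu=1$,
\be\label{pure}
\Big\|u(t)-\sum_kQ_k(t)\Big\|_{L^2}\to0\quad\text{as }t\downarrow0.
\ee
When the $\ell_k$ are distinct, Combet and Martel~\cite{CM2} constructed a pure multi-bubble with
\be\label{old}
\Big\|u-\sum_kQ_k\Big\|_{H^1}\leq t^{\frac1{22}},\qquad
|\lambda_k-\ell_kt|\leq t^{\frac{23}{22}},\qquad |x_k+\ell_k^{-2}t^{-1}|\leq t^{-\frac{21}{22}}.
\ee
As in their work, the interactions are measured by the numbers
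\[
\theta_k=\sum_{j<k}\eps_k\eps_j\sqrt{\ell_k/\ell_j}.
\]
Our first result gives the optimal rate of convergence.

\begin{theorem}[Optimal asymptotics]\label{thm:sharp}
Let $\ell_1>\cdots>\ell_K>0$ and $\eps_1,\ldots,\eps_K\in\{\pm1\}$.
\begin{enumerate}
\item Let $\sigma=2$ if no $\theta_k$ equals $\frac13$, and let $\sigma<2$ otherwise. There is a pure multi-bubble such that
\be\label{new}
\Big\|u-\sum_kQ_k\Big\|_{H^1}\lesssim t,\qquad
|\lambda_k-\ell_kt|\lesssim t^{1+\sigma},\qquad |x_k+\ell_k^{-2}t^{-1}|\lesssim t^{\sigma-1},
\ee
with $\|u\|_{L^2}^2=K\|Q\|_{L^2}^2$ and $E(u)=\frac1{16}\|Q\|_{L^1}^2\sum_k\ell_k(1+2\theta_k)$.
\item Every pure multi-bubble is smooth and satisfies $\|u-\sum_kQ_k\|_{H^1}\lesssim t$ for a suitable choice
of the parameters in~\eqref{param}. It satisfies $\|u-\sum_kQ_k\|_{L^2}\gtrsim t$ for every choice.
\end{enumerate}
\end{theorem}

The main result is the classification of pure multi-bubbles.

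\begin{theorem}[Classification]\label{thm:class}
Let $\ell_1>\cdots>\ell_K>0$, $\eps_1,\ldots,\eps_K\in\{\pm1\}$ and $\K=\{k:\theta_k>-\frac13\}$.
There is a family $(u_p)_{p\in\R^\K}$ of pure multi-bubbles, with centers $x_k^p$, such that the following hold.
\begin{enumerate}
\item If $k$ is the first index at which $p$ and $p'$ differ, then $u_p\neq u_{p'}$, $x_j^p=x_j^{p'}$ for $j<k$, and
\[
x_k^p(t)-x_k^{p'}(t)\sim(p_k-p_k')\,t^{3\theta_k}\quad\text{as }t\downarrow0.
\]
\item If no $\theta_k$ equals $-\frac13$, every pure multi-bubble is one of the $u_p$.
\item In general, a pure multi-bubble is one of the $u_p$ if and only if, for each $k$ with $\theta_k=-\frac13$,
one has $x_k+\ell_k^{-2}t^{-1}=O(t^{\delta-1})$ for some $\delta>0$.
\end{enumerate}
\end{theorem}

The $x_k^p$ are determined by $u_p$, up to $O(t^\infty)$, through the orthogonality conditions~\eqref{ortho}.
By~(iii) and~\eqref{old}, the solutions of~\cite{CM2} belong to the family.
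We always have $1\in\K$, and a translation by $x_0$ adds $x_0$ to $p_1$.
So the pure multi-bubble is unique up to translation if $\theta_k<-\frac13$ for all $k\geq2$,
and it is not unique if $\theta_k>-\frac13$ for some $k\geq2$.
The condition in~(iii) cannot be omitted (Remark~\ref{rk:log}).
In particular, for two bubbles with $\ell_1>\ell_2$,
\[
\text{uniqueness up to translation holds}\iff \eps_1=-\eps_2\ \text{ and }\ \ell_1<9\ell_2 .
\]

Next, if a small residue is allowed, multi-bubbles exist at every rate $\nu>\frac12$.

\begin{theorem}[Other rates]\label{thm:rates}
Assume either that $\nu>1$ and $\ell_1>\cdots>\ell_K>0$, with arbitrary signs, or that $\frac12<\nu<1$ and
$\ell_1=\cdots=\ell_K>0$, with alternating signs. There exist $f\in H^\infty$, arbitrarily small in $H^1$,
a solution $u\in\C((0,T_0],H^1)$ of~\eqref{kdv} and parameters satisfying~\eqref{param} such that
\[
u(t)-\sum_kQ_k(t)\to f\quad\text{in }H^1\text{ as }t\downarrow0.
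\]
In particular, $t^\nu\|\pa_xu(t)\|_{L^2}$ has a positive limit.
\end{theorem}

Finally, we examine the assumption that the $\ell_k$ are distinct when $\nu=1$.

\begin{theorem}[Equal scales]\label{thm:equal}
\leavevmode
\begin{enumerate}
\item If $\ell_1=\ell_2$, there is no pure multi-bubble, whatever the signs.
\item If $\ell_{k-1}=\ell_k$ for exactly one $k$, and if $|\theta_k|<\frac13$, there is a pure multi-bubble with
$x_{k-1}-x_k\sim t^{3\theta_k}$ and $\|u-\sum_jQ_j\|_{H^1}\lesssim t$.
\end{enumerate}
\end{theorem}

For example, (ii) applies to $(\ell_1,\ell_2,\ell_3)=(2,1,1)$ with $\eps_1=-\eps_2$.
Part~(i) uses the last condition in~\eqref{param}. We do not treat bubbles of equal scale which come within distance
$O(t|\log t|)$ of each other, and we leave their existence open.

\subsection{Previous results on blow up for critical (gKdV)}

For one bubble, Martel, Merle and Rapha\"el described the dynamics near $Q$~\cite{MMR1} and proved the existence and
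uniqueness of the minimal mass blow up solution~\cite{MMR2}, which is the case $K=1$ of our classification.
Its sharp asymptotics, including its tail $-\frac12\|Q\|_{L^1}|x|^{-3/2}$, were found in~\cite{CM1}.
Single bubbles with rate $t^{-\nu}$ were obtained from slowly decaying tails in~\cite{MMR3} for $\nu>\frac{11}{13}$,
and by Manatova~\cite{Man} for $\frac12<\nu<1$; see~\cite{Boz} for an account of the endpoint $\nu=\frac12$.
Martel and Pilod~\cite{MP1,MP2} obtained blow up at a finite point for $\nu=\frac25$ and $\frac37<\nu<\frac12$.

For several bubbles, Lan and Yuan~\cite{LY1} recently constructed a two-bubble solution which blows up in infinite time;
see also~\cite{LY2} for three solitons at logarithmic distance.
As far as we know, \cite{CM2} is the only earlier construction of finite time multi-bubbles for~\eqref{kdv},
and no uniqueness result was available for them.

\subsection{Outline of the proofs}

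A bubble moves through the tail left by the bubbles on its right, and leaves a modified tail behind.
In Section~\ref{sec:approx} we describe this process to all orders. The parameters of each bubble solve a
three-dimensional differential system, and a \emph{chain} of $K$ solutions of these systems produces an approximate
solution $V$ of~\eqref{kdv} with error $O(t^\infty)$. The leading terms of the system come from~\cite{MMR3,CM2}.
Higher order profiles appear in~\cite{CM1} without a tail, and in~\cite{MP2} with one.
Matching a soliton to its tail is a classical idea of formal asymptotics~\cite{MO}.

In Section~\ref{sec:decomp} we show that, if a solution agrees with $V$ to high order near the first $k-1$ bubbles,
then its $k$-th bubble obeys the differential system to almost the same order.
We use a monotonicity formula in the spirit of~\cite{Kato,MMjmpa} and exponentially weighted spaces as in Pego and
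Weinstein~\cite{PW}. The decay of the linearized flow in these spaces is derived from the energy--virial functional of~\cite{MMR1}.

In Section~\ref{sec:corr} we deduce that chains and pure multi-bubbles are in one-to-one correspondence.
The existence part follows the compactness method of~\cite{Merle,Ma}.
In Section~\ref{sec:proofs} we study the differential systems. For $\nu=1$ their exponents are $-1$, $0$ and $1+3\theta_k$.
The last one was met in~\cite{CM2} as an instability, and here it produces the parameter $p_k$.
For $\nu>1$ we also need a topological argument as in~\cite{CMM}.

\subsection{Previous results for related models}

Multi-solitons of (gKdV) with given speeds and positions are unique in the subcritical and critical cases~\cite{Ma}.
In the supercritical case they form a family with one parameter per soliton~\cite{Co}.
For the mass critical Schr\"odinger equation, multi-bubbles were constructed in~\cite{Merle}, and their uniqueness was
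proved in~\cite{CSZ} under an assumption on the rate of convergence.
In these works the interactions are exponentially small, and the number of parameters does not depend on them.

\subsection{Notation}

We set $m=\|Q\|_{L^1}$, $\Lambda f=\frac12f+yf'$ and $\langle f,g\rangle=\int fg$.
We fix a smooth function $\Theta$ with values in $[0,1]$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$.
Estimates in $t$ are meant for small $t>0$, and $O(t^\infty)$ means $O(t^N)$ for every $N$.

Let $\Y$ be the Fr\'echet space of functions all of whose derivatives are $O(e^{-c|y|})$ for every $c<1$.
Let $\Z$ be the algebra of functions $f$ such that $f-f^-\Theta\in\Y$ for some polynomial $f^-$.

We write $f\in\Sy^\sigma$ if $f$ is smooth on some $(0,t_0]$ and $(t\pa_t)^jf=O(t^\sigma)$ for all $j$.
The values of $f$ may lie in a Fr\'echet space. We write $F\in\Sigma^\sigma$ if $F\in\C^\infty([0,1]\times\R)$ and
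$|\pa_t^i\pa_x^jF|\lesssim\langle x\rangle^{-\sigma-j}$ for all $i,j$, and we set $\Sigma^\infty=\bigcap_\sigma\Sigma^\sigma$.
By Borel's lemma, a series whose terms lie in $\Sy^{\sigma_n}$ or $\Sigma^{\sigma_n}$, with $\sigma_n\to\infty$, has an asymptotic sum.
By interpolation, if $f\in\Sy^\sigma$ is $O(t^\infty)$, so are its derivatives. Finally,
\[
\vt=\min(2\nu,3\nu-1),\qquad \mu=\frac{\vt-\nu/2}{2\nu-1}>\frac34 .
\]
For $\nu=1$ we have $\vt=2$ and $\mu=\frac32$.

\section{Approximate multi-bubbles}\label{sec:approx}

\subsection{Properties of the linearized operator}

Let $L=-\pa_{yy}+1-5Q^4$ and $A=\pa_yL$. We use the following known facts.
The virial estimate in~(ii) is~\cite[Proposition~4]{MMjmpa}, see also~\cite[Lemma~3.4]{MMR1}.
For the other statements, see~\cite{MMR1,MMR3} or~\cite[Section~2]{CM2}.
The decay of $f$ in~(i) follows from $f=(1-\pa_{yy})^{-1}(g+5Q^4f)$.

\begin{lemma}\label{lem:L}
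\leavevmode
\begin{enumerate}
\item $LQ'=0$ and $L\Lambda Q=-2Q$. If $g\in\Y$ and $\langle g,Q'\rangle=0$, then $g=Lf$ with $f\in\Y$.
\item If $f\in H^1$ is orthogonal to $Q$, $\Lambda Q$ and $y\Lambda Q$, then $\langle Lf,f\rangle\gtrsim\|f\|_{H^1}^2$ and
\[
H(f):=\int\left(3f_y^2+f^2-5Q^4f^2+20yQ'Q^3f^2\right)\gtrsim\|f\|_{H^1}^2.
\]
\item There are $P\in\Z$ with $P^-=\frac m2$ and an even $R\in\Y$ such that $AP=\Lambda Q$, $LR=5Q^4$,
\begin{gather*}
\langle P,Q\rangle=\tfrac{m^2}{16},\qquad\langle R,Q\rangle=-\tfrac{3m}4,\\
\langle\Lambda P,Q\rangle-10\langle Q^3P^2,Q'\rangle=\tfrac{m^2}8,\qquad
\langle\Lambda R,Q\rangle=20\langle Q^3P(R+1),Q'\rangle.
\end{gather*}
\end{enumerate}
\end{lemma}

The operator $A$ maps $\Lambda Q,Q',P,R$ to $-2Q',0,\Lambda Q,5(Q^4)'$.
Hence it preserves $\NN=\operatorname{span}(\Lambda Q,Q',P)$, and the four functions are linearly independent on $(-1,1)$.
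Fix $Z_1,Z_2,Z_3\in\C_c^\infty(-1,1)$, dual to $(\Lambda Q,Q',P)$ and orthogonal to $R$, and set
\[
\Pi f=f-\langle f,Z_1\rangle\Lambda Q-\langle f,Z_2\rangle Q'-\langle f,Z_3\rangle P.
\]
For $0<a\leq\frac14$, let $X^\sigma$ be the space with norm $\|e^{ay}f\|_{H^\sigma}$. It contains $\Z$.

\begin{lemma}[Decay of the linearized flow]\label{lem:semi}
For every small $a>0$ there is $c>0$ such that
\[
\|\Pi e^{sA}f\|_{X^0}\lesssim s^{-\sigma/2}e^{-cs}\|f\|_{X^{-\sigma}}\qquad(s>0,\ 0\leq\sigma<2).
\]
\end{lemma}

\begin{proof}
Let $q=5Q^4$, so that $Af=f'-f'''-(qf)'$. After conjugation by $e^{ay}$, the operator $\pa_y-\pa_y^3$ is a Fourier multiplier
with real part $-3az^2-a+a^3$ at frequency $z$, and the remaining term has order one.
By Duhamel's formula, $A$ generates a semigroup on each $X^\sigma$, with
$\|e^{sA}\|_{X^\sigma\to X^{\sigma+\sigma'}}\lesssim s^{-\sigma'/2}$ for $s\leq1$ and $\sigma'\geq0$.

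Let $\Pi_0$ be the projection along $\NN$ onto the functions orthogonal to $Q,\Lambda Q,y\Lambda Q$.
It exists by parity, because $\langle\Lambda Q,Q\rangle=0$, $\langle P,Q\rangle\neq0$ and
$\langle Q',y\Lambda Q\rangle=\|\Lambda Q\|_{L^2}^2$.
Since $\Pi=\Pi\Pi_0$, it suffices to prove that $\eta=\Pi_0e^{sA}f$ decays exponentially in $X^1$ for $f\in\bigcap X^\sigma$.
We have $\eta_s=A\eta+\rho$ with $\rho\in\NN$. The orthogonality conditions give $\rho=c_1\Lambda Q+c_2Q'$,
with $|c_i|\lesssim\|\eta\|_{X^0}$ uniformly in $a$.

Let $\psi_0$ be smooth and nondecreasing, equal to $1$ near $0$ and to $e^{2z}$ for $|z|\geq1$, with
$\sup|e^{-2z}\psi_0(z)-1|$ small. Set $\psi=\psi_0(ay)$, $\omega=e^{2ay}-\psi$, $v=e^{ay}\eta$ and
\[
\F=\int(\eta_y^2+\eta^2-q\eta^2)\psi+\int\eta^2\omega .
\]
The scalar products of $v$ with $Q,\Lambda Q,y\Lambda Q$ are $O(a\|v\|_{L^2})$.
So, for small $a$, both $\F$ and $H(v)$ are comparable to $\|v\|_{H^1}^2$, by Lemma~\ref{lem:L}(ii).
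Note that $\psi=1$ for $|y|\lesssim1/a$, and that $\langle L\rho,\eta\rangle=0$. Hence
\begin{align*}
\frac d{ds}\int(\eta_y^2+\eta^2-q\eta^2)\psi
&=-\int(L\eta)^2\psi'+2\int L\eta\,(\eta_y\psi')_y+2\int\rho\,(\psi L\eta-\psi'\eta_y)\\
&=-\int(3\eta_{yy}^2+4\eta_y^2+\eta^2)\psi'+O(a^2\|v\|_{H^1}^2).
\end{align*}
Next, $\omega=2ay+O(a^2y^2)$, $\omega'=2a+O(a^2|y|)$ and $\langle y\rho,\eta\rangle=0$. Hence
\begin{align*}
\frac d{ds}\int\eta^2\omega
&=-\int(3\eta_y^2+\eta^2)\omega'+\int\eta^2(\omega'''+q\omega'-q'\omega)+2\int\rho\eta\omega\\
&=-\int(3\eta_y^2+\eta^2)\omega'+2a\int(q-yq')v^2+O(a^2\|v\|_{H^1}^2).
\end{align*}
Since $\psi'\geq0$ and $\psi'+\omega'=2ae^{2ay}$, we get $\F_s\leq-2aH(v)+Ca^2\|v\|_{H^1}^2\leq-c\F$.
\end{proof}

\subsection{The profile to all orders}

We use formal variables $b,\ph_0,\ph_1,\ldots$, where $b$ has weight $1$ and $\ph_j$ has weight $j+1$, and we set
$\Phi=\sum_j\ph_jy^j/j!$. For a formal series $G$, we denote by $G_n$ its part of weight $n$, which is a polynomial,
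and by $G^{[n]}$ the sum of its parts of weight at most $n$.

\begin{lemma}[Profile]\label{lem:W}
There are a series $W=Q+bP+\ph_0R+\sum_{n\geq2}W_n$ with coefficients in $\Z$, and scalar series
\[
\LL=-b+\sum_{n\geq2}\LL_n,\qquad\XX=1+\sum_{n\geq2}\XX_n,\qquad
\B=-2b^2-\frac4m\ph_1-\frac6mb\ph_0+\sum_{n\geq3}\B_n,
\]
such that $\Pi W_n=W_n$ for $n\geq2$ and
\be\label{eq:W}
\D W=\LL\Lambda W+\XX W'-\left(W''+(W+\Phi)^5-\Phi^5\right)'.
\ee
Here $\D$ is the derivation defined by $\D b=\B$ and by
\be\label{eq:Phi}
\D\Phi=\LL\Lambda\Phi+\XX\Phi'-(\Phi''+\Phi^5)'.
\ee
\end{lemma}

\begin{proof}
First, every $G\in\Z$ orthogonal to $Q$ lies in $A\Z$. Indeed, $g=-\int_y^\infty G\in\Z$ is orthogonal to $Q'$.
If $\pi$ is the polynomial such that $\pi-\pi''=g^-$, then Lemma~\ref{lem:L}(i) applies to $g-L(\pi\Theta)\in\Y$.

The derivation $\D$ raises the weight by at least one. The parts of weight $0$ and $1$ of~\eqref{eq:W} hold by the
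definitions of $Q,P,R$. The part of weight $n\geq2$ reads
\[
AW_n+\LL_n\Lambda Q+\XX_nQ'=\B_nP+G_n,
\]
where $G_n$ has coefficients in $\Z$ and depends only on terms of lower weight.
Choose $\B_n$ so that the right side is orthogonal to $Q$, and write it as $A\widetilde W$.
Set $W_n=\Pi\widetilde W$. Since $A\NN=\operatorname{span}(\Lambda Q,Q')$, this determines $\LL_n$ and $\XX_n$. Finally,
\[
G_2=(\ph_1-\tfrac12b\ph_0)R+b\Lambda W_1+\left(5\ph_1yQ^4+10Q^3(W_1+\ph_0)^2\right)'.
\]
By Lemma~\ref{lem:L}(iii), parity and $\int Q^5=m$, we have
$\langle G_2,Q\rangle=\frac{m^2}8b^2+\frac m4\ph_1+\frac{3m}8b\ph_0$. This gives $\B_2$.
\end{proof}

\subsection{Tails and trajectories}

A \emph{tail} is a function $F\in\Sigma^\mu$ such that $\E(F)\in\Sigma^\infty$.
Fix a tail $F$, a number $\ell>0$ and a sign $\eps$. Let $\Gamma=(\lambda,\xi,b)$ be locally Lipschitz in $t$, with
\be\label{adm}
\lambda\sim\ell t^\nu,\qquad\xi\sim-\frac{t^{1-2\nu}}{(2\nu-1)\ell^2}.
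\ee
We use the variables $ds=\lambda^{-3}dt$ and $y=(x-\xi)/\lambda$, and we set
\[
\ph(y)=\eps\lambda^{1/2}F(t,\xi+\lambda y),\qquad\ph_j=\ph^{(j)}(0)=O(t^{(j+1)\vt}).
\]
Formal series are evaluated at these values, and $\bW^{[n]}[\Gamma](t,x)=\eps\lambda^{-1/2}W^{[n]}(y)$.
If $u=F+\eps\lambda^{-1/2}w(s,y)$, then
\begin{align}
\eps\lambda^{7/2}\E(F)&=\ph_s-\frac{\lambda_s}\lambda\Lambda\ph-\frac{\xi_s}\lambda\ph_y+(\ph_{yy}+\ph^5)_y,\label{eq:phi}\\
\eps\lambda^{7/2}(\E(u)-\E(F))&=w_s-\frac{\lambda_s}\lambda\Lambda w-\frac{\xi_s}\lambda w_y
+\left(w_{yy}+(w+\ph)^5-\ph^5\right)_y.\label{eq:w}
\end{align}
Comparison with Lemma~\ref{lem:W} leads to the system
\be\label{sys}
\frac{\lambda_s}\lambda=\LL,\qquad\frac{\xi_s}\lambda=\XX,\qquad b_s=\B.
\ee
When $b=O(t^\vt)$, a term of weight $n$ is $O(t^{n\vt})$, so it makes sense to say that $\Gamma$ solves~\eqref{sys} up to $O(t^N)$.
A \emph{trajectory in $F$} is a triple $\Gamma\in\Sy^\nu\times\Sy^{1-2\nu}\times\Sy^\vt$ which satisfies~\eqref{adm}
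and solves~\eqref{sys} up to $O(t^\infty)$. We identify trajectories which differ by $O(t^\infty)$.

A trajectory $\Gamma$ is \emph{stable} if there is $C_0$ with the following property. If $N$ is large, if
$\Gamma'-\Gamma=O(t^{C_0})$ on some $(0,T]$ and if $\Gamma'$ solves~\eqref{sys} up to $O(t^N)$, then
$\Gamma'-\Gamma=O(t^{N-C_0})$, with a constant which does not depend on $T$ or $\Gamma'$ other than through the constants in these assumptions.

\begin{lemma}\label{lem:stable}
Let $\nu\leq1$. Every trajectory is stable. Every triple which satisfies~\eqref{adm} and $b=O(t^\vt)$,
and solves~\eqref{sys} up to $O(t^\infty)$, differs from a trajectory by $O(t^\infty)$.
\end{lemma}

\begin{proof}
Let $\bX=(t^{-\nu}\lambda,t^{2\nu-1}\xi,t^{-\vt}b)$. Since $\vt=3\nu-1$, asymptotic summation turns~\eqref{sys} into
$t\dot\bX=G(t,\bX)$, with $G\in\Sy^0$ smooth in $\bX$. In particular, $G$ is locally Lipschitz in $\bX$, uniformly in $t$.
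Stability follows from Gronwall's lemma. If the error is $O(t^\infty)$, a contraction in $t^NL^\infty$, with $N$ larger than the
Lipschitz constant, gives an exact solution at distance $O(t^N)$. This distance is $O(t^\infty)$ by Gronwall's lemma,
and differentiating the equation shows that the exact solution lies in $\Sy^0$.
\end{proof}

\begin{lemma}[Outgoing tail]\label{lem:tail}
Let $\Gamma$ be a trajectory in $F$. There is a tail $F^-$ such that
\be\label{match}
\eps\lambda^{j+1/2}\pa_x^j(F^--F)(t,\xi(t))=\pa_y^jW^-(0)+O(t^\infty)\quad\text{for all }j\geq0,
\ee
where the right side is an asymptotic sum.
\end{lemma}

\begin{proof}
Let $T(x)$ be the inverse function of $\xi$, defined near $-\infty$, and define $f$ by
\be\label{trace}
f(\xi(t))=F(t,\xi(t))+\eps\lambda^{-1/2}W^-(0).
\ee
After multiplication by $\Theta(x/x_0)$, with $x_0$ large, we have $T\in\Sigma^{1/(2\nu-1)}$, $0\leq T\leq1$ and $f\in\Sigma^\mu$. The map
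\be\label{iter}
G\mapsto f(x)-\int_{T(x)}^t\pa_x(G_{xx}+G^5)(t',x)\,dt'
\ee
preserves $\Sigma^\mu$. As $\mu>\frac12$, it turns differences in $\Sigma^\sigma$ into differences in $\Sigma^{\sigma+3}$.
By iteration and asymptotic summation it has a fixed point $F^-$ modulo $\Sigma^\infty$.
This is a tail, and~\eqref{match} holds for $j=0$.

Let $d_j$ be the difference of the two sides of~\eqref{match}, without the error term.
By~\eqref{eq:phi} and~\eqref{sys}, $\pa_s$ acts on evaluated series as $\D$, up to $O(t^\infty)$.
Taking polynomial parts in~\eqref{eq:W}, we see that $\Phi+W^-$ satisfies~\eqref{eq:Phi}.
By~\eqref{eq:phi}, so does the Taylor series of $\eps\lambda^{1/2}F^-(t,\xi+\lambda y)$.
Suppose that all $d_j$ lie in $\Sy^\sigma$, which is true for $\sigma=\vt$.
Since $\pa_s$ maps $\Sy^\sigma$ to $\Sy^{\sigma+\vt}$, subtracting the two equations gives
$d_{j+1}-d_{j+3}\in\Sy^{\sigma+\vt}$ for $j\geq0$.
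Moreover, $d_j\in\Sy^{\sigma+\vt}$ for large $j$, because each $W_n^-$ is a polynomial in $y$.
Hence all $d_j$ lie in $\Sy^{\sigma+\vt}$, and we conclude by induction.
\end{proof}

The construction determines $F^-$ modulo $\Sigma^\infty$ from $F$ modulo $\Sigma^\infty$ and $\Gamma$ modulo $O(t^\infty)$.

\subsection{The approximate solution}

Let $F_0$ be a tail such that $\E(F_0)=O(t^\infty)$ in every $H^j$. For pure multi-bubbles, $F_0=0$.
A \emph{chain} of length $k\leq K$ is a sequence $\Gamma_j=(\lambda_j,\xi_j,b_j)$, $1\leq j\leq k$, such that
$\Gamma_j$ is a trajectory in $F_{j-1}$ for $(\ell_j,\eps_j)$, $F_j$ is its outgoing tail,
and the $x_j=\xi_j$ satisfy the last condition in~\eqref{param}.
Let $y_j=(x-\xi_j)/\lambda_j$. Let $Y_j\in\Sy^0$, with values in $\Y$, be an asymptotic sum of
$\sum_{n\geq0}(W_n-W_n^-\Theta)$ along $\Gamma_j$. We define
\[
V_k=F_0+\sum_{j\leq k}\left[(F_j-F_{j-1})\Theta(y_j)+\eps_j\lambda_j^{-1/2}Y_j(t,y_j)\right],\qquad V=V_K.
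\]
Fix $\varpi(t)$ such that $|\log t|\ll\varpi\leq|\log t|^2$ and $t^\nu\varpi\ll\xi_j-\xi_{j+1}$ as $t\downarrow0$.

\begin{lemma}[Estimates on $V_k$]\label{lem:V}
Given $N$, for $n$ large enough and $j\leq k$,
\be\label{inner}
V_k=F_{j-1}+\bW^{[n]}[\Gamma_j]+O(t^N)\quad\text{for }|y_j|\leq2\varpi,
\ee
together with the derivatives of order at most $N$. Moreover, $\E(V_k)=O(t^\infty)$ in every Sobolev space, and
\begin{gather}
\Big\|V_k-F_0-\sum_{j\leq k}Q_j\Big\|_{L^2}\lesssim t^{\vt-\frac{3\nu-1}2},\qquad
\Big\|V_k-F_0-\sum_{j\leq k}Q_j\Big\|_{\dot H^1}\lesssim t^{\vt-\nu},\label{Vnorm}\\
|V_k|\lesssim1+t^{-\frac\nu2}\sum_{j\leq k}e^{-|y_j|/2},\qquad
|\pa_xV_k|\lesssim|\pa_xF_0|+t^{-\frac{3\nu}2}\Big(t^{\vt+3\nu-1}+\sum_{j\leq k}e^{-|y_j|/2}\Big).\label{Vpoint}
\end{gather}
\end{lemma}

\begin{proof}
For $|y_j|\leq2\varpi$, we have $V_k=F_{j-1}+(F_j-F_{j-1})\Theta(y_j)+\eps_j\lambda_j^{-1/2}Y_j+O(t^\infty)$.
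Taylor's formula and~\eqref{match} give~\eqref{inner}.
By~\eqref{eq:W}, \eqref{eq:w} and~\eqref{sys}, it follows that $\E(V_k)=O(t^\infty)$ in these regions.
Elsewhere $V_k$ is one of the $F_j$, up to $O(t^\infty)$ in Sobolev norms, and $x\leq\xi_1$ unless $j=0$.
So $\E(V_k)=O(t^\infty)$ there too. The last estimates follow from $Y_j-Q\in\Sy^\vt$, $F_j\in\Sigma^\mu$ and
$|\xi_1|^{-\mu}\lesssim t^{\vt-\nu/2}$.
\end{proof}

Both exponents in~\eqref{Vnorm} are positive, and both equal $1$ when $\nu=1$.

\section{Decomposition of the solution}\label{sec:decomp}

In this section we allow a source term. We assume that $u\in\C((0,T],H^1)$ and $\|\E(u)\|_{L^2}\leq t^N$, with $N$ large.
We also assume that, for bubbles $\widetilde Q_j$ with parameters $(\tilde\lambda_j,\tilde x_j)$ satisfying~\eqref{param},
\be\label{close}
\Big\|u-F_0-\sum_j\widetilde Q_j\Big\|_{L^2}+t^\nu\Big\|u-F_0-\sum_j\widetilde Q_j\Big\|_{\dot H^1}\to0.
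\ee
If $F_0\neq0$, we assume in addition that $u$ is bounded for $x\geq\tilde x_1/2$.
All constants and smallness conditions on $t$ depend on $u$ only through this bound and the rates of convergence in the assumptions.

We say that $u$ \emph{follows} a chain of length $k$ at order $N$ if, for all $j\leq k$,
\[
|\tilde\lambda_j-\lambda_j|+|\tilde x_j-\xi_j|=o(t^\nu),\qquad\|e^{-|y_j|/4}(u-V_k)\|_{L^2}\leq t^N.
\]
There is no condition if $k=0$. Until Section~\ref{sec:stab}, we fix $1\leq k\leq K$,
we assume that $u$ follows a chain of length $k-1$ at order $N$, and we write $(F,\ell,\eps)=(F_{k-1},\ell_k,\eps_k)$.

\subsection{Modulation}

By~\eqref{close} and the implicit function theorem, there are locally unique
$(\lambda,\xi)=(\tilde\lambda_k,\tilde x_k)+o(t^\nu)$ such that $w(s,y)=\eps\lambda^{1/2}(u-F)(t,\xi+\lambda y)$ satisfies
\be\label{ortho}
\langle w-Q,Z_1\rangle=\langle w-Q,Z_2\rangle=0.
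\ee
We set $b=\langle w-Q,Z_3\rangle$ and $\Gamma_k^u=(\lambda,\xi,b)$. This triple does not depend on $N$.
It is locally Lipschitz, since $u_t\in L^\infty_{\rm loc}H^{-2}$.
Testing~\eqref{eq:w} against $Z_1$ and $Z_2$ gives $\lambda_s/\lambda=o(1)$ and $\xi_s/\lambda=1+o(1)$.

\subsection{Monotonicity}

\begin{lemma}\label{lem:mono}
Uniformly in $r\geq0$,
\[
\|u-V_{k-1}\|_{L^2(x\geq\xi+r\lambda)}\lesssim e^{-r/5}+t^{N-2\nu}.
\]
If $u$ follows a chain of length $K$ at order $N$, then $\|u-V\|_{L^2}\lesssim t^{N-2\nu}$.
\end{lemma}

\begin{proof}
Let $U=V_{k-1}$ and $v=u-U$. Then $\|v\|_{L^2}\lesssim1$ and $|U|+|v|\lesssim t^{-\nu/2}$.
For a weight $0\leq\zeta\leq1$ with $\zeta_x\geq0$, Kato's identity gives
\begin{align*}
\frac d{dt}\int v^2\zeta\leq{}&\int v^2\left[\zeta_t+\zeta_{xxx}+C(U^4+v^4)\zeta_x\right]\\
&+C\int\left[1+|U_x|(|U|^3+|v|^3)\right]v^2\zeta+Ct^{2N}.
\end{align*}
By~\eqref{Vpoint} and the assumptions on $u$, the second line is at most $C(1+t^{\vt-1})\int v^2\zeta+Ct^{2N-3\nu}$.
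The same computation with $U=V$ and $\zeta=1$ proves the last statement, since then $\|v\|_{L^2}\to0$.

For the first statement, fix $t_1$ and $r$. For $t\leq t_1$, set
\[
z=\frac{x-\xi}{\ell t^\nu},\qquad\tau=\int_t^{t_1}\frac{dt'}{(\ell t'^\nu)^3},\qquad
\zeta=\Psi\Big(\frac{z-r-\tau/2}2\Big),\qquad\Psi(z)=\frac{e^z}{1+e^z}.
\]
Since $|\Psi'''|\leq\Psi'$, we have
\[
(\ell t^\nu)^3(\zeta_t+\zeta_{xxx})\leq\tfrac12\left(-\tfrac14+o(1)-\nu\ell^3t^{3\nu-1}z\right)\Psi'.
\]
For $z\geq z_0$, \eqref{close} gives $t^{2\nu}(U^4+v^4)\lesssim o(1)+e^{-z_0}+\sum_{j<k}e^{-|y_j|/2}$.
So, for a large fixed $z_0$, this region contributes at most $Ct^{2N-3\nu}$ to the first line.
The region $z\leq z_0$ contributes at most $Ct^{-3\nu}e^{-r/2-\tau/4}$.
Finally, $\int v^2\zeta\to0$ as $t\downarrow0$, by~\eqref{Vnorm} and~\eqref{close}, because $\tau\to\infty$.
Gronwall's lemma gives $\int v^2\zeta(t_1)\lesssim e^{-r/2}+t_1^{2N-3\nu+1}$. We conclude using $\lambda\sim\ell t^\nu$.
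\end{proof}

\subsection{Local estimates}

\begin{proposition}\label{pr:local}
Let $\gamma<1$. If $N$ is large enough, then $b=O(t^\vt)$, the triple $\Gamma_k^u$ solves~\eqref{sys} up to $O(t^{\gamma N})$,
and for each fixed $n\geq N/\vt$,
\be\label{local}
\left\|e^{-|y|/4}\left(u-F-\bW^{[n]}[\Gamma_k^u]\right)\right\|_{L^2}\lesssim t^{\gamma N}.
\ee
\end{proposition}

\begin{proof}
Fix $a$ as in Lemma~\ref{lem:semi}, with $1-7a\geq\max(\gamma,\frac12)$, and assume $N\geq2\nu/a$. For small $t_1$, set
\[
\delta=\delta(t_1)=\sup_{t\leq t_1}\left(t^\vt+\|w-Q\|_{L^2(-1,1)}\right),\qquad D=\delta^{N/\vt},\qquad r=5|\log D|.
\]
Then $\delta\to0$ as $t_1\to0$, and $r\lesssim|\log t_1|$. Below, $t\leq t_1$, and $o(1)$ refers to $t_1\to0$.
We have $t^N\leq D$, $|b|\lesssim\delta$ and $|\ph_j|\lesssim\delta^{j+1}$.
We work on $J=[-r/a-1,r+1]$, with a cutoff $\chi$ supported in $J$, equal to $1$ on $[-r/a,r]$, whose derivatives are bounded uniformly in $r$.
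By~\eqref{param} and~\eqref{close}, $\|w-Q\|_{H^1(J)}=o(1)$, and $V_{k-1}=F+O(t^\infty)$ for $y\in J$.

\smallskip
\textbf{Equation of the remainder.}
Let $\eta=w-W^{[n]}$. It is orthogonal to $Z_1,Z_2,Z_3$. Set
\[
M=\left(\frac{\lambda_s}\lambda-\LL^{[n]},\ \frac{\xi_s}\lambda-\XX^{[n]},\ b_s-\B^{[n]}\right).
\]
By~\eqref{eq:phi}, $\pa_s\ph_j=(\D\ph_j)^{[n]}+O(\delta|M|+\delta^{n+1})$. Hence~\eqref{eq:W} and~\eqref{eq:w} give, on $J$,
\be\label{eq:eta}
\eta_s=A\eta+M_1\Lambda Q+M_2Q'-M_3P+\frac{\lambda_s}\lambda\Lambda\eta
+\Big(\frac{\xi_s}\lambda-1\Big)\eta_y-(q\eta)_y+e_1+e_2 .
\ee
Here $q\eta=(w+\ph)^5-(W^{[n]}+\ph)^5-5Q^4\eta$, so that $\|q\|_{L^\infty(J)}=o(1)$.
The term $e_1$ is a combination of fixed elements of $\Z$ with coefficients $O(\delta|M|)$.
The term $e_2$ contains the source and the truncation errors, and
$\|e_2\|_{L^2(J)}\lesssim t^N+\delta^{n+1}r^C\lesssim D$. Testing~\eqref{eq:eta} against the $Z_i$, we get
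\be\label{estM}
|M|\lesssim\|\eta\|_{L^2(-1,1)}+D .
\ee
In particular, $|\lambda_s/\lambda|+|\xi_s/\lambda-1|\lesssim\delta$.

\smallskip
\textbf{Weighted estimate.}
Multiply~\eqref{eq:eta} by $\chi$. Modulo $\NN$, we obtain $(\chi\eta)_s=A(\chi\eta)+g_1+g_2$,
where $g_2$ collects the terms in which $\chi$ is differentiated.
We have $\delta r=o(1)$, and $\|(1-\chi)f\|_{X^0}=o(1)$ for $f\in\NN$. With~\eqref{estM} and $e^{ar}=D^{-5a}$, this gives
\[
\|g_1\|_{X^{-1}}\lesssim o(1)\|\chi\eta\|_{X^0}+D^{1-5a}.
\]
The term $g_2$ is supported in the two unit intervals at the ends of $J$, and contains at most two derivatives of $\eta$.
On the left interval, $\eta$ is bounded in $H^1$ and $e^{ay}\leq e^{-r}$.
On the right interval, Lemma~\ref{lem:mono} and the decay of $W^{[n]}$ give $\|\eta\|_{L^2}\lesssim D^{1-a}$,
hence $\|\eta\|_{H^a}\lesssim D^{1-2a}$ by interpolation. Thus $\|g_2\|_{X^{a-2}}\lesssim D^{1-7a}$.

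Now $\Pi(\chi\eta)=\chi\eta$, $\Pi e^{sA}$ vanishes on $\NN$, and $\chi\eta$ is bounded in $X^0$ as $s\to-\infty$. Therefore
\[
\chi\eta(s)=\int_{-\infty}^s\Pi e^{(s-s')A}(g_1+g_2)(s')\,ds'.
\]
Using Lemma~\ref{lem:semi}, absorbing the term with $o(1)$, and using~\eqref{estM}, we find
\be\label{esteta}
\sup_{t\leq t_1}\left(\|\chi\eta\|_{X^0}+|M|\right)\lesssim D^{1-7a}.
\ee

\smallskip
\textbf{Size of $\delta$.}
The right side of~\eqref{esteta} is $O(\delta^2)$. Hence $\delta(t_1)\lesssim t_1^\vt+\sup_{t\leq t_1}|b|$ and,
for $t\leq t_1$, $|b_s|+|\lambda_s/\lambda+b|\lesssim\delta(t_1)^2$.
Suppose that $b_*=\sup_{t\leq t_1}|b|\geq Bt_1^\vt$, with $B$ large.
Since $b\to0$, this supremum is attained at some $t_2\leq t_1$, and $\delta(t_2)\lesssim b_*$.
For a small $c>0$ independent of $B$, we then have $|b-b(t_2)|\leq b_*/2$ on the interval $[s(t_2)-c/b_*,s(t_2)]$.
So $\log\lambda$ changes by at least $c/4$ across this interval, while $\log t$ changes by
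$O(t_2^{3\nu-1}/b_*)=O(1/B)$. For $B$ large and $t_1$ small, this contradicts $\lambda\sim\ell t^\nu$.

Thus $\delta(t_1)\lesssim t_1^\vt$ and $D\lesssim t_1^N$. The proposition follows from~\eqref{esteta},
because the region $|y|\geq r$ contributes $O(e^{-r/5})=O(D)$ to~\eqref{local}.
\end{proof}

\begin{remark}\label{rk:start}
In Section~\ref{sec:fast}, $u$ will be defined only on $[t_0,T]$, with $t_0>0$, and $\delta\lesssim t_1^\vt$ will be known.
The Gronwall and Duhamel formulas above then start from $t_0$. Their initial terms satisfy the required bounds, uniformly in $t_0$, if
\be\label{start}
\begin{gathered}
\|(u-V_{k-1})(t_0)\|_{L^2(x\geq\xi+r\lambda)}\lesssim e^{-r/2}+t_0^N\quad\text{for all }r\geq0,\\
\|\eta(t_0)\|_{L^2(|y|\leq\varpi(t_0)/2)}\lesssim t_0^N.
\end{gathered}
\ee
Indeed, these conditions give $\int v^2\zeta(t_0)\lesssim e^{-r/2}+t_0^{2N}$ and $\|\chi\eta(t_0)\|_{X^0}\lesssim D^{1-5a}$.
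\end{remark}

\subsection{Stability of the approximate solution}\label{sec:stab}

\begin{proposition}\label{pr:stab}
Consider a chain of length $K$ made of stable trajectories. There is $N_*$ such that, for every $N\geq N_*$,
there is $T_N>0$ with the following property. If $T\leq T_N$ and $u\in\C((0,T],H^1)$ satisfies
\[
\|u-V\|_{H^1}\leq t^{N_*},\qquad\|\E(u)\|_{L^2}\leq t^N,
\]
then $\|u-V\|_{L^2}\leq t^{2N/3}$ on $(0,T]$.
\end{proposition}

\begin{proof}
The assumptions of this section hold with $(\tilde\lambda_j,\tilde x_j)=(\lambda_j,\xi_j)$, uniformly in $u$.
Choose $\gamma<1$ with $\gamma^K>\frac23$. Set $N_0=N$ and $N_k=\gamma N_{k-1}-C_1$, where $C_1$ is large and independent of $N$.
Suppose that $u$ follows the first $k-1$ trajectories at order $N_{k-1}$.
By~\eqref{inner}, $\Gamma_k^V=\Gamma_k+O(t^\infty)$, so that $\Gamma_k^u-\Gamma_k=O(t^{N_*})$.
By Proposition~\ref{pr:local} and stability, $\Gamma_k^u-\Gamma_k=O(t^{\gamma N_{k-1}-C_0})$.
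We may therefore replace $\Gamma_k^u$ by $\Gamma_k$ in~\eqref{local}, losing a fixed power of $t$.
We then use~\eqref{inner}, and the fact that $\|e^{-|y_j|/4}(V_k-V_{k-1})\|_{L^2}=O(t^\infty)$ for $j<k$.
This shows that $u$ follows the first $k$ trajectories at order $N_k$.
After $K$ steps, Lemma~\ref{lem:mono} gives $\|u-V\|_{L^2}\lesssim t^{N_K-2\nu}$, and $N_K-2\nu>2N/3$ for large $N$.
\end{proof}

\section{Correspondence between chains and solutions}\label{sec:corr}

\subsection{Existence}

\begin{proposition}\label{pr:exist}
For every chain of length $K$ made of stable trajectories, there is a smooth solution $u$ of~\eqref{kdv} such that
$u-V=O(t^\infty)$ in every $H^j$.
\end{proposition}

\begin{proof}
Let $t_n\downarrow0$. Let $u_n=V$ for $t\leq t_n$, and let $u_n$ solve~\eqref{kdv} for $t\geq t_n$.
Set $v_n=u_n-V$. All estimates below are uniform in $n$.
We have $\E(u_n)=O(t^\infty)$ in $L^2$. As long as $\|v_n\|_{H^1}\leq t^{N_*}$, Proposition~\ref{pr:stab} gives
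$\|v_n\|_{L^2}=O(t^\infty)$. Since $E(u_n)-E(V)=O(t^\infty)$, expanding the energy gives
\be\label{H1}
\|\pa_xv_n\|_{L^2}^2\lesssim t^{-C}\|v_n\|_{L^2}+O(t^\infty).
\ee
By continuity, $u_n$ exists on a fixed interval $(0,T_0]$, and $\|v_n\|_{H^1}=O(t^\infty)$.

For $j\geq2$, we use as in~\cite{Ma} the functional
\[
E_j(u)=\int(\pa_x^ju)^2-\frac53(2j+1)\int u^4(\pa_x^{j-1}u)^2 .
\]
Along the flow, the terms $\int(u^4)_x(\pa_x^ju)^2$ cancel in $\frac d{dt}E_j(u)$. What remains has the form
$\int(\pi_1\pa_x^ju+\pi_2)$, where the $\pi_i$ are polynomials in $u,\ldots,\pa_x^{j-1}u$ without constant or linear part.
The same identity holds for $V$, up to $O(t^\infty)$. Subtracting, we get, as long as $\|v_n\|_{H^j}\leq1$,
\be\label{Hj}
\|\pa_x^jv_n(t)\|_{L^2}^2\lesssim t^{-C}\|v_n(t)\|_{H^{j-1}}+\int_{t_n}^t\tau^{-C}\|v_n(\tau)\|_{H^{j-1}}\,d\tau+O(t^\infty).
\ee
By induction, $\|v_n\|_{H^j}=O(t^\infty)$ for every $j$.
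By Ascoli's theorem, after reducing $T_0$, a subsequence of $(u_n)$ converges locally to some
$u\in L^\infty_{\rm loc}((0,T_0],H^4)$ which satisfies~\eqref{kdv} and the same estimates.
Solutions are unique in this class, so $u$ is a solution in the sense of~\cite{KPV}. It is smooth by persistence of regularity.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{pr:unique}
In the setting of Proposition~\ref{pr:exist}, let $\tilde u$ be a solution such that
$\|\tilde u-V\|_{L^2}=O(t^\infty)$ and $\|\tilde u\|_{H^1}\lesssim t^{-\nu}$. Then $\tilde u=u$.
\end{proposition}

\begin{proof}
Let $v=\tilde u-u$. Fix $N$ large, then $T$ small, so that $B=\sup_{t\leq T}t^{-N}\|v(t)\|_{L^2}\leq1$.
The exponents $C$ below do not depend on $N$. We first claim that
\be\label{smooth}
\|v(t)\|_{H^1}\lesssim Bt^{N-C}\qquad(t\leq T).
\ee
Let $I=[t/2,t]$ and $\|v\|_I=\|v\|_{L^5_xL^{10}_I}+\|v_x\|_{L^\infty_xL^2_I}$.
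Both $\|v\|_I$ and $\|v_x\|_I$ are finite, by the Cauchy theory.
We recall from~\cite{KPV} that, if $v_t+v_{xxx}=g_x$, then
\[
\|v\|_I\lesssim\|v(t/2)\|_{L^2}+\|g\|_{L^1_xL^2_I},\qquad
\|e^{t\pa_x^3}v(t)-e^{\frac t2\pa_x^3}v(t/2)\|_{L^2}\lesssim\|g\|_{L^1_xL^2_I}.
\]
Here $g=u^5-\tilde u^5$. The Sobolev norms of $u$ and $u_t$ are $O(t^{-C})$, and hence so are the $L^2_xL^\infty_I$ norms of $u$ and $u_x$.
H\"older's inequality gives
\[
\|g\|_{L^1_xL^2_I}\lesssim Bt^{N-C}+\|v\|_I^5,\qquad
\|g_x\|_{L^1_xL^2_I}\lesssim Bt^{N-C}+t^{-C}\|v\|_I+\|v\|_I^4\|v_x\|_I .
\]
A continuity argument on subintervals of $I$ yields $\|v\|_I\lesssim Bt^{N-C}$.
Applying the linear estimates to $v_x$, we get $\|v_x\|_I\lesssim t^{-C}$, and then $\|g_x\|_{L^1_xL^2_I}\lesssim Bt^{N-C}$.
So $e^{\tau\pa_x^3}v_x(\tau)$ is a Cauchy sequence in $L^2$ along $\tau=2^{-n}t$.
Its limit is $0$, because $v\to0$ in $L^2$. Summing the increments proves~\eqref{smooth}.

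Suppose that $B>0$, and magnify the difference by setting $U=V+v/B$.
By~\eqref{smooth}, $\|U-V\|_{H^1}\leq t^{N_*}$. Moreover,
\[
\E(U)=\E(V)+\pa_x\left[U^5-V^5-5V^4v/B\right]-B^{-1}\pa_x\left[\tilde u^5-u^5-5V^4v\right].
\]
Since $U-V$, $u-V$ and $\tilde u-V$ are $O(t^{N-C})$ in $H^1$, we have $\|\E(U)\|_{L^2}\leq t^{2N-C}$.
Proposition~\ref{pr:stab} gives $\|v\|_{L^2}\leq Bt^{\frac23(2N-C)}\leq\frac12Bt^N$ on $(0,T]$.
This contradicts the definition of $B$.
\end{proof}

\subsection{Every pure multi-bubble comes from a chain}

\begin{proposition}\label{pr:corr}
Let $\nu=1$, $F_0=0$ and $\ell_1\geq\cdots\geq\ell_K>0$. Proposition~\ref{pr:exist} defines a bijection from the set of
chains of length $K$ onto the set of pure multi-bubbles.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stable}, \eqref{Vnorm} and Proposition~\ref{pr:unique}, each chain defines one pure multi-bubble $u$.
By~\eqref{inner}, $\Gamma_k=\Gamma_k^u+O(t^\infty)$. So $u$ determines $\Gamma_1,F_1,\Gamma_2,\ldots$ in turn, and the map is injective.

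Conversely, let $u$ satisfy~\eqref{pure} with bubbles $\widetilde Q_j$, and let $v=u-\sum_j\widetilde Q_j$.
Expand the constant $E(u)$, using $E(Q)=0$ and $\int v^6\lesssim\|v\|_{L^2}^4\|v_x\|_{L^2}^2$. This gives
\[
t^2\|v_x\|_{L^2}^2\lesssim o(1)+\|v\|_{L^2}+\|v\|_{L^2}^4\,t^2\|v_x\|_{L^2}^2,
\]
so~\eqref{close} holds. Suppose that $u$ follows a chain of length $k-1$ at every order.
By Proposition~\ref{pr:local}, $\Gamma_k^u$ solves~\eqref{sys} up to $O(t^\infty)$.
By Lemma~\ref{lem:stable}, it differs by $O(t^\infty)$ from a trajectory $\Gamma_k$.
This extends the chain, and $u$ follows the extended chain at every order, by~\eqref{local} and~\eqref{inner}.
After $K$ steps, Lemma~\ref{lem:mono} gives $\|u-V\|_{L^2}=O(t^\infty)$, and Proposition~\ref{pr:unique} applies.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{The system of parameters}

Let $0<\sigma\leq\vt$. We say that a tail $F$ has \emph{type} $(c,\sigma)$ if
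\[
t^{\nu/2-\vt}F(t,-t^{1-2\nu}z)-cz^{-\mu}\in\Sy^\sigma,\quad\text{with values in }\C^\infty(\{z>0\}).
\]
For such a tail, we set $c(\ell)=\frac m4\nu\ell^{5/2}((2\nu-1)\ell^2)^{-\mu}$, $\omega=\eps c/c(\ell)$ and
\[
\lambda=\ell t^\nu(1+\alpha),\qquad\xi=-\frac{t^{1-2\nu}(1+\beta)}{(2\nu-1)\ell^2},\qquad
h=-\frac1{\lambda^2}\Big(b+\frac4m\ph_0\Big).
\]
The quantity $h$ is the almost conserved quantity of~\cite{MMR3}. Indeed, by the value of $\B_2$ and since
$(\D\ph_0)_2=\ph_1-\frac12b\ph_0$, the series $\lambda^2h_s$ has no term of weight less than $3$. So~\eqref{sys} reads
\be\label{red}
\begin{gathered}
\dot\lambda=h+\frac{4\eps}m\lambda^{-3/2}F(t,\xi)+O(t^{2\vt-2\nu}),\qquad\dot h=O(t^{3\vt-5\nu}),\\
t\dot\beta=(2\nu-1)\left(1+\beta-(1+\alpha)^{-2}\right)+O(t^{2\vt}),
\end{gathered}
\ee
where
\be\label{force}
\frac{4\eps}m\lambda^{-3/2}F(t,\xi)=\nu\ell t^{\vt-2\nu}\left[\omega(1+\alpha)^{-3/2}(1+\beta)^{-\mu}+O(t^\sigma)\right].
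\ee
In these systems, $O(t^\varrho)$ stands for an element of $\Sy^\varrho$ which depends smoothly on $(\alpha,\beta,t^{2\nu-\vt}h)$.
By~\eqref{trace} and $P^-=\frac m2$,
\[
f(\xi)=F(t,\xi)-\eps\frac m2\lambda^{3/2}\dot\lambda+O(t^{2\vt-\nu/2}).
\]
The integral in~\eqref{iter} has relative size $t^{6\nu-2}\leq t^{2\vt}$ when $x$ is comparable to $\xi$.
Hence, for a trajectory with $\alpha,\beta\in\Sy^\sigma$,
\be\label{type}
F^-\text{ has type }\ (c-2\eps c(\ell),\sigma)\ \text{ if }\nu\leq1,\qquad(c,\min(\sigma,\nu-1))\ \text{ if }\nu>1.
\ee

\subsection{Pure multi-bubbles}

Let $\nu=1$, $\theta=-\omega/2$, $\kappa=1+3\theta$, $h=\ell(1+2\theta+\zeta)$ and $\bX=(\alpha,\beta,\zeta)$. Then~\eqref{red} becomes
\be\label{ode}
\left\{
\begin{aligned}
t\dot\alpha&=\zeta-\alpha+2\theta\left(1-(1+\alpha)^{-3/2}(1+\beta)^{-3/2}\right)+O(t^\sigma),\\
t\dot\beta&=1+\beta-(1+\alpha)^{-2}+O(t^4),\\
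t\dot\zeta&=O(t^2).
\end{aligned}\right.
\ee
Its linear part at $0$ is
\[
\bM=\begin{pmatrix}3\theta-1&3\theta&1\\2&1&0\\0&0&0\end{pmatrix}.
\]
The eigenvalues are $-1,0,\kappa$, and $\bv=(\frac{\kappa-1}2,1,0)$ is an eigenvector for $\kappa$.
By the proof of Lemma~\ref{lem:stable}, every trajectory is represented by an exact solution of~\eqref{ode}.
We call it \emph{polynomial} if $\bX=O(t^\delta)$ for some $\delta\in(0,\sigma]$.
In that case, differentiating~\eqref{ode} gives $\bX\in\Sy^\delta$.

\begin{lemma}\label{lem:ode}
Assume that $\sigma\neq\kappa$, which can be arranged by decreasing $\sigma$.
\begin{enumerate}
\item There is a trajectory $\Gamma^0$ with $\bX^0\in\Sy^\sigma$.
\item If $\kappa\leq0$, it is the only polynomial trajectory. If $\kappa>0$, the limit
$p=\lim_{t\downarrow0}t^{-3\theta}(\xi-\xi^0)$ exists for every polynomial trajectory, and each $p\in\R$ is attained exactly once.
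\item A trajectory is polynomial if $\kappa\neq0$, or if $\beta=O(t^\delta)$ for some $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write~\eqref{ode} as $(t\pa_t-\bM)\bX=G(t,\bX)$, with $|G|\lesssim|\bX|^2+t^\sigma$ and $|\pa_\bX G|\lesssim|\bX|+t^\sigma$.
If $\varrho$ is not an eigenvalue of $\bM$, then $t\pa_t-\bM$ has a right inverse on $t^\varrho L^\infty(0,t_0)$, bounded uniformly in $t_0$.
It is obtained by integrating from $0$ for the eigenvalues less than $\varrho$, and from $t_0$ for the others.
With $\varrho=\sigma$ and $t_0$ small, a contraction gives~(i).

(ii) The difference $\bY$ of two polynomial solutions satisfies $(t\pa_t-\bM)\bY=O(t^\delta|\bY|)$.
Suppose that $\bY=O(t^\varrho)$ with $\varrho>0$, and let $\varrho'\in(\varrho,\varrho+\delta]$, $\varrho'\neq\kappa$.
Then $\bY$ is a solution of the homogeneous equation plus $O(t^{\varrho'})$.
This homogeneous solution is a multiple of $t^\kappa\bv$, and it vanishes if $\kappa<\varrho$.
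Iterating, we find that $\bY=O(t^\infty)$ if $\kappa\leq0$.
If $\kappa>0$, we find $\bY=c't^\kappa\bv+o(t^\kappa)$, with $\bY=O(t^\infty)$ if $c'=0$.
Conversely, given $c'$, a contraction for $\bX-\bX^0-c't^\kappa\bv$ in $t^{\kappa+\min(\sigma,\kappa)/2}L^\infty$ gives such a solution.
It has $p=-c'\ell^{-2}$.

(iii) By~\eqref{adm}, $\alpha,\beta\to0$. By~\eqref{ode}, $\zeta$ has a limit, which vanishes by the first equation. So $\zeta=O(t^2)$.
If $\beta=O(t^\delta)$, then $t\dot\beta=O(t^{\delta/2})$ by interpolation, and the second equation shows that $\alpha$ decays polynomially.
Now let $\kappa\neq0$. The pair $Z=(\alpha,\beta)$ solves $t\dot Z=(\bM'+o(1))Z+O(t^\sigma)$, where $\bM'$ has eigenvalues $-1$ and $\kappa$.
For small $\delta>0$, the right inverse of $t\pa_t-\bM'$ is the same on $L^\infty$ and on $t^\delta L^\infty$,
and the bounded homogeneous solutions are $O(t^\delta)$.
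The linear integral equation satisfied by $Z$ is a contraction in both spaces, so $Z=O(t^\delta)$.
\end{proof}

Take $F_0=0$, which has type $(0,2)$. Here $c(\ell)=\frac m4\ell^{-1/2}$.
If $\Gamma_1,\ldots,\Gamma_{k-1}$ are polynomial, then by~\eqref{type} the tail $F_{k-1}$ has type $(c,\sigma)$ for some $\sigma>0$,
with $c=-\frac m2\sum_{j<k}\eps_j\ell_j^{-1/2}$. So Lemma~\ref{lem:ode} applies to the $k$-th bubble with $\theta=\theta_k$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Given $p\in\R^\K$, we build a chain by induction. At step $k$, we fix $\Gamma^0$ as in Lemma~\ref{lem:ode}(i),
depending only on the previous steps. We let $\Gamma_k=\Gamma^0$ if $k\notin\K$, and we let $\Gamma_k$ be the polynomial trajectory with
parameter $p_k$ if $k\in\K$. The last condition in~\eqref{param} holds because the $\ell_k$ are distinct.
By Lemma~\ref{lem:ode}(ii), every chain of polynomial trajectories is obtained exactly once.
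Let $u_p$ be the associated solution, and $x_k^p=\xi_k$. Then~(i) follows from Proposition~\ref{pr:corr}.

By the same proposition, any pure multi-bubble comes from a chain, and its centers satisfy $x_k=\xi_k+o(t)$.
By induction on $k$ and Lemma~\ref{lem:ode}(iii), all its trajectories are polynomial if and only if the condition in
Theorem~\ref{thm:class}(iii) holds. This proves~(ii) and~(iii).
\end{proof}

\begin{remark}\label{rk:log}
Suppose that $\theta_K=-\frac13$ and that $\Gamma_1,\ldots,\Gamma_{K-1}$ are polynomial.
Consider~\eqref{ode} for the last bubble, with $\zeta=0$ and without error terms. Then $e=(1+\alpha)(1+\beta)-1$ satisfies
\[
t\dot e=(1+\beta)\left(\tfrac13+\tfrac23(1+e)^{-3/2}-(1+e)^{-1}\right)=\tfrac14e^2(1+o(1)).
\]
The center manifold is tangent to $\bv$, so it carries a solution which tends to $0$ with $e\sim4/|\log t|$.
A contraction in $t^\delta L^\infty$ corrects it into a solution of~\eqref{ode}.
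By Proposition~\ref{pr:corr}, we obtain a pure multi-bubble which is not one of the $u_p$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Increasing $\sigma$ if $\sigma<2$, we may assume that $\sigma\in(0,2]$ differs from every $1+3\theta_k$.
At each step we take the trajectory of Lemma~\ref{lem:ode}(i). By~\eqref{type}, the same $\sigma$ can be used throughout.
Then~\eqref{new} follows from $\alpha,\beta=O(t^\sigma)$ and~\eqref{Vnorm}. The mass is obtained by letting $t\downarrow0$.
For the energy, let $v=V-\sum_kQ_k$, so that $\|v\|_{H^1}\lesssim t$ and $\|v\|_{L^\infty}\lesssim t^{3/2}$. Then
\[
E(V)=-\sum_k\lambda_k^{-2}\langle Q_k,v\rangle+O(t^2).
\]
By~\eqref{inner} and Lemma~\ref{lem:L}(iii),
$\langle Q_k,v\rangle=\langle Q,W_1+\ph_0\rangle+o(t^2)=-\frac{m^2}{16}\lambda_k^2h_k+o(t^2)$.
It remains to use $h_k\to\ell_k(1+2\theta_k)$.

(ii) Smoothness and the upper bound follow from Proposition~\ref{pr:corr} and~\eqref{Vnorm}.
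Since $\theta_1=0$, the trajectory $\Gamma_1$ is polynomial and $F_1$ has type $(c,\sigma')$ with $c\neq0$.
So $|V|\gtrsim t^{3/2}$ on $(\xi_2+1,\xi_1-1)$, an interval of length comparable to $t^{-1}$.
Any $K$ bubbles satisfying~\eqref{param} are $O(t^\infty)$ outside $K$ intervals of length $1$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
(i) By Proposition~\ref{pr:corr}, it suffices to show that there is no chain.
The trajectory $\Gamma_1$ is polynomial. After a translation it is the trajectory of Lemma~\ref{lem:ode}(i) with $\sigma=2$,
so $F_1$ has type $(c,2)$. Since $\theta_2=\pm1$, we have $\kappa\in\{4,-2\}$ for the second bubble.
By Lemma~\ref{lem:ode}, every trajectory in $F_1$ has $\beta=O(t^2)$. Thus $\xi_1-\xi_2=O(t)$, which contradicts~\eqref{param}.

(ii) Here $0<1+3\theta_k<2$. Choose $\sigma\in(1+3\theta_k,2)$ different from every $1+3\theta_j$.
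For $j\neq k$ take the trajectories of Lemma~\ref{lem:ode}(i), with this $\sigma$ when $j<k$. For $j=k$ take $p=-1$.
Since $\xi_{k-1}-\xi_k^0=O(t^{\sigma-1})$, we get $\xi_{k-1}-\xi_k\sim t^{3\theta_k}\gg t|\log t|$.
So we have a chain, and we conclude by Proposition~\ref{pr:exist} and~\eqref{Vnorm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rates} for $\nu<1$}\label{sec:slow}

For any $\nu>\frac12$ and $c\neq0$, let $f=c|x|^{-\mu}\Theta(x/x_0)$. Its $H^1$ norm tends to $0$ as $x_0\to\infty$.
The formal solution $\sum_nt^nf_n(x)$ of~\eqref{kdv} with $f_0=f$ has $f_n\in\Sigma^{\mu+3n}$.
Let $\chi_0$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and set
\[
F_0=f+\sum_{n\geq1}t^nf_n(x)\,\chi_0\left(L_nt/\langle x\rangle\right).
\]
If $L_n\to\infty$ fast enough, then $\E(F_0)$ and its derivatives are $O((t/\langle x\rangle)^N)$ for all $N$, as in Borel's lemma.
So $F_0$ can be used to start a chain. It has type $(c,\vt)$, and $F_0(t)\to f$ in $H^1$.
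By~\eqref{Vnorm}, it suffices to find a chain and a solution such that $u-V\to0$ in $H^1$.

Let $\frac12<\nu<1$, $\ell_k=\ell$, $c=\eps_1c(\ell)$ and $\sigma=1-\nu<\vt$.
Suppose that $F_{k-1}$ has type $(\eps_kc(\ell),\sigma)$, so that $\omega=1$.
With $Z=(\alpha,\beta)$ and $\zeta=t^\sigma h/\ell$, the system~\eqref{red} reads
\[
t\dot Z=\begin{pmatrix}-5\nu/2&-\nu\mu\\4\nu-2&2\nu-1\end{pmatrix}Z+\begin{pmatrix}\zeta\\0\end{pmatrix}+O(|Z|^2)+O(t^\sigma),
\qquad t\dot\zeta=\sigma\zeta+O(t^\vt).
\]
The matrix has eigenvalues $-1$ and $-\nu/2$. Given $p\in\R$, integrate both equations from $0$, with $t^{-\sigma}\zeta\to p$,
and substitute the second integral equation into the first. A contraction in $t^\sigma L^\infty$ gives a trajectory with
$\bX^p=(Z,\zeta)\in\Sy^\sigma$. Subtracting the equations, we find $\bX^p-\bX^0=pt^\sigma\bv+o(t^\sigma)$,
where $\bv$ is the eigenvector of the full linear part for the eigenvalue $\sigma$, with last component $1$.
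Its second component is not zero, since otherwise the first two equations would give $\bv=0$.

For $k\geq2$ we can therefore choose $p$ so that $\beta_k\geq\beta_{k-1}+t^\sigma$. Then
$\xi_{k-1}-\xi_k\gtrsim t^{2-3\nu}\gg t^\nu|\log t|$, because $\nu>\frac12$.
By~\eqref{type}, $F_k$ has type $(-\eps_kc(\ell),\sigma)=(\eps_{k+1}c(\ell),\sigma)$, and the induction continues.
We conclude by Lemma~\ref{lem:stable} and Proposition~\ref{pr:exist}.\qed

\subsection{Proof of Theorem~\ref{thm:rates} for $\nu>1$}\label{sec:fast}

Take $F_0$ as in Section~\ref{sec:slow} with $c=1$, and let $\sigma=\nu-1$.

\smallskip
\textbf{Construction of the chain.}
Let $F$ have type $(1,\sigma)$, so that $\eps\omega>0$. Set $\zeta=h+\nu\ell\omega$ and
\[
\rho=-\lambda^{-2}b=h+\frac{4\eps}m\lambda^{-3/2}F(t,\xi).
\]
By~\eqref{force}, we can use $\bX=(\rho,\beta,\zeta)$ as coordinates near $0$, and
$\alpha=-\frac{2\mu}3\beta+O(|\rho|+|\zeta|+\beta^2+t^\sigma)$.
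Differentiating $\rho$ and using $(2\nu-1)\mu=\frac{3\nu}2$, we rewrite~\eqref{red} as
\be\label{stiff}
t\dot\rho=-t^{1-\nu}G_0\,\rho+G_1,\qquad t\dot\beta+\beta=G_2,\qquad t\dot\zeta=G_3.
\ee
Here the $G_i(t,\bX)$ lie in $\Sy^0$ and are smooth in $\bX$, with $G_3\in\Sy^{1+\nu}$ and
\[
G_0=\frac{3(\rho-h)}{2\ell(1+\alpha)},\qquad|G_2|\lesssim|\rho|+|\zeta|+\beta^2+t^\sigma,\qquad|\pa_\beta G_2|\lesssim|\bX|+t^\sigma.
\]
In particular, $\eps G_0\gtrsim1$. Consider the map $\bX\mapsto(\rho',\beta',\zeta')$ defined by
\[
\rho'=t^\sigma\frac{G_1(t,\bX)-t\dot\rho}{G_0(t,\bX)},\qquad\zeta'=\int_0^tG_3(\tau,\bX)\frac{d\tau}\tau,\qquad
\beta'=\frac1t\int_0^tG_2(\tau,\rho',\beta,\zeta')\,d\tau .
\]
It preserves $\Sy^\sigma$ and turns differences in $\Sy^\varrho$ into differences in $\Sy^{\varrho+\sigma}$.
Iteration and asymptotic summation give a trajectory with $\bX\in\Sy^\sigma$.
By~\eqref{type}, its outgoing tail again has type $(1,\sigma)$. Since the $\ell_k$ are distinct, we obtain a chain of length $K$.

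Let a nearby triple solve~\eqref{sys} up to $O(t^N)$, and let $\bY=(Y_\rho,Y_\beta,Y_\zeta)$ be its difference from the trajectory.
Since $\rho=O(t^{\nu-1})$ on the trajectory, \eqref{stiff} gives
\be\label{diff}
|t\dot Y_\rho+t^{1-\nu}G_0Y_\rho|+|t\dot Y_\beta|+|t\dot Y_\zeta|\leq C|\bY|+O(t^{N-C}).
\ee
If $\eps=1$, Gronwall's lemma shows that the trajectory is stable. So Proposition~\ref{pr:exist} concludes the proof when
$\K_-=\{k:\eps_k=-1\}$ is empty.

\smallskip
\textbf{Topological argument.}
Otherwise, take $\gamma$, $C_1$ and $N_*$ as in the proof of Proposition~\ref{pr:stab}. Fix $N$ large, and set
\[
N_0=N,\qquad N_k'=\gamma N_{k-1}-C_1,\qquad N_k=N_k'-C_1 .
\]
Fix $n$ large in terms of $N$, then $T_0$ small. Let $0<t_0<T_0$ and $q\in[-2,2]^{\K_-}$.
For $k\in\K_-$, let $\Gamma_k^q$ be obtained from $\Gamma_k(t_0)$ by adding $q_kt_0^{N_k'}$ to the coordinate $\rho$.
Let $u$ solve~\eqref{kdv} with
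\[
u(t_0)=V(t_0)+\sum_{k\in\K_-}\chi_0(y_k/\varpi)\left(\bW^{[n]}[\Gamma_k^q]-\bW^{[n]}[\Gamma_k]\right)(t_0).
\]
Let $\bY_k$ be the difference between $\Gamma_k^u$ and $\Gamma_k$, and set $z_k=t^{-N_k'}Y_{k,\rho}$ for $k\in\K_-$.
By~\eqref{inner}, $\Gamma_k^u(t_0)=\Gamma_k^q+O(t_0^N)$, where $\Gamma_k^q=\Gamma_k(t_0)$ for $k\notin\K_-$.
Hence $z(t_0)=q+o(1)$. Moreover, \eqref{start} holds for the $k$-th bubble at order $N_{k-1}$.
Indeed, the perturbations of the bubbles $j<k$ are $O(t_0^{N_{k-1}})$,
and the terms coming from the bubbles $j\geq k$ decay exponentially on the right.

Consider an interval $[t_0,T]$, $T\leq T_0$, on which $\|u-V\|_{H^1}\leq t^{N_*}$ and $|z|_\infty\leq3$.
We repeat the induction in the proof of Proposition~\ref{pr:stab}, using Remark~\ref{rk:start}.
At step $k$, \eqref{diff} holds with an error $O(t^{N_k'})$. It gives $|\bY_k|\lesssim t^{N_k'}$ by Gronwall's lemma,
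using the sign of $G_0$ if $\eps_k=1$ and the bound on $z_k$ if $\eps_k=-1$.
So $u$ follows the first $k$ trajectories at order $N_k$.
We obtain $\|u-V\|_{L^2}\lesssim t^{N_K-2\nu}$. The estimates~\eqref{H1} and~\eqref{Hj} hold with $O(t^\infty)$ replaced by $O(t^{N_K-C})$.
For large $N$, they strictly improve the $H^1$ bound, and they give $\|u-V\|_{H^4}\leq1$.
Finally, if $k\in\K_-$ and $|z_k|\geq1$, then~\eqref{diff} gives
\be\label{out}
t\frac d{dt}|z_k|\geq ct^{1-\nu}-C>0 .
\ee

Suppose that, for every $q$, there is a first time $t^*(q)\in[t_0,T_0)$ at which $|z|_\infty\geq1$.
By~\eqref{out}, $t^*$ is continuous, and $t^*=t_0$ on the boundary of the cube.
Then $q\mapsto z(t^*(q))$ is continuous, does not vanish, and is close to the identity on the boundary.
This contradicts Brouwer's theorem. So, for some $q$, we have
$\|u-V\|_{H^1}\leq t^{N_*}$ and $\|u-V\|_{H^4}\leq1$ on $[t_0,T_0]$.
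Letting $t_0\downarrow0$ as in the proof of Proposition~\ref{pr:exist} gives the required solution.\qed

\end{document}
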